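\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Decay rates of boundary-damped waves]{Decay rates of boundary-damped waves\\ and Eyring's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex eigenfrequencies of the wave equation with the absorbing boundary condition $\partial_\nu u+\gamma\partial_t u=0$ in a bounded, piecewise smooth domain. The coefficient is subject to a geometric bound, which for $C^1$ boundaries reads $\sup\gamma<1$. We prove that the eigenfrequencies obey Weyl's law and that the mean of their imaginary parts converges to the decay rate given by Eyring's reverberation formula. We also show that every limiting distribution of the imaginary parts is dominated, in the convex order, by the distribution of the long-time absorption along billiard trajectories. If the billiard is ergodic, then all but a vanishing proportion of the modes decay at Eyring's rate. This extends to boundary damping a theorem proved by Sj\"ostrand for damping in the interior.
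\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded and connected Lipschitz domain with outer unit normal $\nu$. Let $\gamma\in L^\infty(\partial\Omega)$ be non-negative and not almost everywhere zero. The wave equation with an absorbing wall is
\begin{equation}\label{eq: wave}
  \partial_t^2u=\Delta u\quad\mbox{in }\Omega\,,\qquad \partial_\nu u+\gamma\,\partial_tu=0\quad\mbox{on }\partial\Omega\,.
\end{equation}
On the energy space $\En=(H^1(\Omega)/\C)\oplus L^2(\Omega)$, normed by $\|(u,v)\|^2=\|\nabla u\|_2^2+\|v\|_2^2$, we put $A_\gamma(u,v)=-i(v,\Delta u)$. The domain of $A_\gamma$ consists of the pairs with $v\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$ and $\partial_\nu u=-\gamma v$ in the weak sense. This operator has compact resolvent, and $U_\gamma(t)=e^{itA_\gamma}$, $t\geq 0$, is the contraction semigroup that solves \eqref{eq: wave}. The eigenvalues of $A_\gamma$ are the numbers $z\neq0$ for which the Robin problem
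\begin{equation}\label{eq: eigenvalue problem}
  -\Delta u=z^2u\quad\mbox{in }\Omega\,,\qquad\partial_\nu u+iz\gamma u=0\quad\mbox{on }\partial\Omega
\end{equation}
has a non-trivial solution. We list them as $\{z_j\}_{j\geq1}$, with algebraic multiplicities, and write
\begin{equation*}
  \kappa_j:=\im z_j\geq0\,,\qquad N(r):=\#\{j:|z_j|\leq r\}\,.
\end{equation*}
The $j$-th mode decays like $e^{-\kappa_jt}$. We denote by $A_0$ and $U_0$ the operators obtained for $\gamma=0$. The operator $A_0$ is self-adjoint. Its non-zero eigenvalues are $\pm\sqrt{\mu_n}$, $n\geq 2$, where $0=\mu_1<\mu_2\leq\ldots$ are the eigenvalues of the Neumann Laplacian $H$ on $\Omega$.

\subsection{Main results}

Our aim is to describe the distribution of the decay rates $\kappa_j$ at high frequency. We work under two assumptions.
\begin{enumerate}[label=(A\arabic*)]
  \item There is a closed set $\Sigma\subset\partial\Omega$ with $\Haus^{d-1}(\Sigma)=0$ outside of which both $\partial\Omega$ and $\gamma$ are $C^\infty$.
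  \item There is a smooth vector field $X$ on $\R^d$ with $\sup_\Omega|X|<1$ and $X\cdot\nu\geq\gamma$ almost everywhere on $\partial\Omega$.
\end{enumerate}
The first assumption allows edges, corners and jumps of $\gamma$. The second implies $\|\gamma\|_\infty<1$, and it is equivalent to this bound when $\partial\Omega$ is $C^1$. On a cuboid it holds if $\|\gamma\|_\infty<1/\sqrt d$, and on any Lipschitz domain it holds if $\|\gamma\|_\infty$ is small enough.

The results are expressed in terms of the billiard flow $\Phi_t$ on $S^*\Omega=\Omega\times\Sph^{d-1}$. By (A1), almost every trajectory is \emph{regular}: in any bounded time interval it meets the boundary finitely often, transversally and outside $\Sigma$. The flow preserves the normalized Lebesgue measure; see \cite[Chapter 6]{CFS}. We denote averages with respect to this measure by $\langle\,\cdot\,\rangle$.

If a ray hits the boundary at $x$ and $\mu\in(0,1]$ is the cosine of its angle with the normal, then the reflection coefficient and the logarithmic loss are
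\begin{equation*}
  R(x,\mu):=\frac{\mu-\gamma(x)}{\mu+\gamma(x)}\,,\qquad\ell(x,\mu):=-\log|R(x,\mu)|\,.
\end{equation*}
For $\rho\in S^*\Omega$ and $T>0$, let $R_T(\rho)$ be the product of the reflection coefficients along $\{\Phi_t\rho\}_{0\leq t\leq T}$, and set $a_T:=-T^{-1}\log|R_T|$.

Spreading each loss evenly over the chord that precedes it defines a function $a\geq 0$ on $S^*\Omega$. By Santal\'o's formula,
\begin{equation}\label{eq: Eyring}
  \bar a:=\langle a\rangle=\frac{1}{|\Sph^{d-1}||\Omega|}\int_{\partial\Omega}\int_{\{\eta\in\R^{d-1}:|\eta|<1\}}\ell\bigl(x,\sqrt{1-|\eta|^2}\bigr)\,d\eta\,d\Haus^{d-1}(x)<\infty\,.
\end{equation}
The difference between $Ta_T(\rho)$ and $\int_0^Ta(\Phi_t\rho)\,dt$ is at most the sum of the next losses of $\rho$ and of $\Phi_T\rho$. Hence, by Birkhoff's theorem, $a_T$ converges in measure as $T\to\infty$ to a function $a_\infty$ with $\langle a_\infty\rangle=\bar a$.

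Our first theorem identifies the mean decay rate. It requires no hypothesis on the dynamics.

\begin{theorem}\label{thm: mean}
Assume \textup{(A1)} and \textup{(A2)}. Then, with $\omega_d$ the volume of the unit ball,
\begin{equation*}
  \lim_{r\to\infty}\frac{N(r)}{r^d}=\frac{2\omega_d|\Omega|}{(2\pi)^d}\qquad\mbox{and}\qquad\lim_{r\to\infty}\frac1{N(r)}\sum_{|z_j|\leq r}\kappa_j=\bar a\,.
\end{equation*}
\end{theorem}

The second theorem says that the decay rates of the modes are asymptotically no more spread out than those of the rays.

\begin{theorem}\label{thm: convex order}
Assume \textup{(A1)} and \textup{(A2)}. If $\varphi\colon[0,\infty)\to\R$ is convex and Lipschitz, then
\begin{equation*}
  \limsup_{r\to\infty}\frac1{N(r)}\sum_{|z_j|\leq r}\varphi(\kappa_j)\leq\langle\varphi(a_\infty)\rangle\,.
\end{equation*}
\end{theorem}

To our knowledge, these are the first results that determine the mean and the typical decay rate for \eqref{eq: wave} in a general class of domains.

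For the equation $\partial_t^2u-\Delta u+2a(x)\partial_tu=0$, where a smooth damping acts in the interior of a closed manifold, the corresponding theory is well developed. Weyl's law for the real parts goes back to Markus and Matsaev \cite{MarkusMatsaev}. Lebeau \cite{Lebeau} located the imaginary parts in terms of averages of $a$ along geodesics. Sj\"ostrand \cite{Sjostrand} proved that all but a vanishing proportion of them lie near the interval spanned by the essential range of the Birkhoff averages, so that they concentrate at the mean of $a$ when the flow is ergodic. For Anosov flows, Anantharaman \cite{Anantharaman} bounded the number of exceptions. Similar concentration for damped quantum maps was studied by Nonnenmacher and Schenck \cite{NonnenmacherSchenck}.

For damping at the boundary, uniform energy decay under geometric control is a theorem of Bardos, Lebeau and Rauch \cite{BLR}. The closest result that we know on individual eigenvalues is due to Galkowski \cite{Galkowski}. In smooth, strictly convex domains he confines the eigenvalues to regions determined by the extreme values of the averaged loss. Such bounds do not locate a typical eigenvalue within these regions.

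Two features separate \eqref{eq: wave} from the interior problem. First, $A_\gamma$ is not a bounded perturbation of $A_0$, since the Robin parameter in \eqref{eq: eigenvalue problem} is of the order of the frequency. Second, $R(x,\mu)$ vanishes at the angle $\mu=\gamma(x)$. The classical loss is therefore unbounded, and one cannot estimate the decay rates from above by running the flow backwards.

We do not treat $\|\gamma\|_\infty\geq1$, and we obtain no rate of convergence. When $a_\infty$ is not constant, we do not determine the limiting distribution of the $\kappa_j$.

\subsection{Consequences for ergodic rooms}

Taking $\varphi(\kappa)=|\kappa-\bar a|$ in Theorem~\ref{thm: convex order} gives the following.

\begin{corollary}\label{cor: ergodic}
Assume \textup{(A1)} and \textup{(A2)}, and suppose that the billiard flow in $\Omega$ is ergodic. Then
\begin{equation*}
  \lim_{r\to\infty}\frac1{N(r)}\sum_{|z_j|\leq r}|\kappa_j-\bar a|=0\,.
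\end{equation*}
In particular, for each $\varepsilon>0$ only $o(r^d)$ eigenvalues with $|z_j|\leq r$ satisfy $|\kappa_j-\bar a|>\varepsilon$.
\end{corollary}

The corollary applies, for example, to the stadium \cite{Bunimovich} with any piecewise smooth $\gamma$ such that $\|\gamma\|_\infty<1$. Without ergodicity, one can take for $\varphi$ the distance to the smallest closed interval that contains the essential range of $a_\infty$. This gives the boundary analogue of the general form of Sj\"ostrand's theorem.

For $d=3$, formula \eqref{eq: Eyring} says that the energy of a mode decays at the rate
\begin{equation*}
  2\bar a=\frac{\Haus^2(\partial\Omega)}{4|\Omega|}\;\overline{\,-\log(1-\alpha)\,}\,,\qquad\alpha=1-R^2\,.
\end{equation*}
Here the bar denotes the average over the wall and over the directions of incidence, weighted by the cosine. This is Eyring's reverberation formula \cite{Eyring}, in the version due to Millington \cite{Millington} in which the logarithm of a non-uniform absorption is averaged. Its connection with ergodicity was discussed within geometrical acoustics by Joyce \cite{Joyce}. Formal derivations of modal decay rates from the wave equation, based on the expansion of Balian and Bloch \cite{BalianBloch}, were given by Badeau \cite{Badeau}. Corollary~\ref{cor: ergodic} shows that the formula is asymptotically exact for almost every mode of an ergodic room.

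\subsection{Outline of proof strategies}

Theorem~\ref{thm: mean} is proved by evaluating a regularized determinant of \eqref{eq: eigenvalue problem} near $z=\pm iy$ with $y$ large. At these points the boundary condition is a self-adjoint Robin condition with parameter $\mp\gamma y$, and by (A2) the determinant can be expanded in a convergent series. Each term has a local limit, which we compute in Section~\ref{sec: traces}. Boundary asymptotics for self-adjoint problems with this scaling were obtained by Frank and Geisinger \cite{FrankGeisinger}; here we need products that involve both signs of the parameter. In Section~\ref{sec: mean} we sum the limits and deform a contour onto the real axis, where $\log|R|$ appears as a jump. Jensen's formula, whose use in this context goes back to \cite{MarkusMatsaev, Sjostrand}, shows that few eigenvalues lie at a fixed angle from the real axis. A Tauberian theorem then concludes the proof.

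In Section~\ref{sec: slow} we bound the number of slowly decaying modes. Gaussian beams give the singular values of a frequency-localized propagator, and Weyl's inequality transfers this information to the eigenvalues. The resulting estimate is one-sided and uses only the forward flow. The exact mean from Theorem~\ref{thm: mean} converts it into the matching bound on rapidly decaying modes, which proves Theorem~\ref{thm: convex order}.

We write $\Sch_p$ for the Schatten classes and $s_n(K)$ for the singular values of an operator $K$. For regularized determinants $\det_p$ we refer to \cite[Chapter 9]{Simon}. Constants may depend on $\Omega$ and $\gamma$.

\section{On traces of boundary operators}\label{sec: traces}

For $y\geq1$, let $H^1_y$ be the space $H^1(\Omega)$ with the norm $\|u\|_y^2=\|\nabla u\|_2^2+y^2\|u\|_2^2$. We define $E\colon H_y^1\to L^2(\partial\Omega)$ and two non-negative operators on $H^1_y$ by
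\begin{equation*}
  Eu:=\sqrt{y\gamma}\,u|_{\partial\Omega}\,,\qquad B:=E^*E\,,\qquad M:=y^2(H+y^2)^{-1}\,.
\end{equation*}
Then $0\leq M\leq1$, and $M\in\Sch_d$ by Weyl's law for $H$. With $z=y\zeta$, the weak form of \eqref{eq: eigenvalue problem} is
\begin{equation}\label{eq: pencil}
  P(\zeta)u=0\,,\qquad P(\zeta):=1+i\zeta B-wM\,,\qquad w:=1+\zeta^2\,.
\end{equation}
We begin by recording the only use of (A2).

\begin{lemma}\label{lem: coercive}
There are $q\in(0,1)$ and $y_0\geq1$ such that $\|B\|\leq q$ for all $y\geq y_0$. Moreover, $\kappa_j\leq q|z_j|$ whenever $|z_j|\geq y_0$.
\end{lemma}

\begin{proof}
By (A2) and the divergence theorem,
\begin{equation*}
  y\int_{\partial\Omega}\gamma|u|^2\leq y\int_\Omega\operatorname{div}(X|u|^2)\leq\Bigl(\sup_\Omega|X|+\frac Cy\Bigr)\|u\|_y^2\,,
\end{equation*}
which proves the first claim.

Let $u$ be a normalized solution of \eqref{eq: eigenvalue problem} with $y:=|z|\geq y_0$, and put $b=\int_{\partial\Omega}\gamma|u|^2$. Then $\|\nabla u\|_2^2+izb-z^2=0$. If $z=iy$, this reads $yb=\|u\|_y^2$, which contradicts the first claim. So $\re z\neq0$, and the imaginary and real parts of the equation give $b=2\im z$ and $\|\nabla u\|_2=y$. Thus $2y\im z=yb\leq q\|u\|_y^2=2qy^2$.
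\end{proof}

For a continuous function $\phi$ on $[0,1]$ we introduce an operator on $L^2(\partial\Omega)$ and a function on $\partial\Omega\times\R^{d-1}$ by
\begin{equation*}
  T_\phi:=E\phi(M)E^*\,,\qquad t_\phi(x,\eta):=\frac{\gamma(x)}\pi\int_\R\phi\Bigl(\frac1{1+|\eta|^2+\sigma^2}\Bigr)\frac{d\sigma}{1+|\eta|^2+\sigma^2}\,.
\end{equation*}
If $\phi(\lambda)=\lambda^{j-1}$ with $j\geq1$, we write $T_j$ and $t_j$. We equip $\partial\Omega\times\R^{d-1}$ with the measure $d\varpi=(2\pi)^{1-d}d\Haus^{d-1}(x)\,d\eta$. The next lemma says that, to leading order, the operators $T_\phi$ can be replaced by the commuting symbols $t_\phi$.

\begin{lemma}\label{lem: traces}
We have $\Tr B^d=O(y^{d-1})$, and
\begin{equation}\label{eq: trace limit}
  \lim_{y\to\infty}y^{1-d}\Tr(T_{\phi_1}\cdots T_{\phi_k})=\int t_{\phi_1}\cdots t_{\phi_k}\,d\varpi
\end{equation}
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
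  \item $\phi_i(\lambda)=\lambda^{j_i-1}$ with $j_1+\ldots+j_k\geq d$;
  \item $k\geq d$ and the $\phi_i$ are arbitrary continuous functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_t$ be the Neumann heat kernel of $\Omega$. The operator $T_j$ has the kernel
\begin{equation}\label{eq: kernel}
  \sqrt{\gamma(x)\gamma(x')}\int_0^\infty\frac{s^{j-1}e^{-s}}{(j-1)!}\;y^{-1}p_{s/y^2}(x,x')\,ds\,.
\end{equation}
Since $\Omega$ is Lipschitz, $p_t(x,x')\leq C\max\{1,t^{-d/2}\}e^{-c|x-x'|^2/t}$; see \cite[Section 3.2]{Davies}. Also, $\Haus^{d-1}(\partial\Omega\cap B_\varrho(x))\leq C\varrho^{d-1}$ for all $x$ and $\varrho$. Therefore, uniformly in $x\in\partial\Omega$,
\begin{equation*}
  \int_{\partial\Omega}y^{-1}p_{s/y^2}(x,x')\,d\Haus^{d-1}(x')\leq C\bigl(s^{-1/2}+s^{(d-1)/2}\bigr)\,.
\end{equation*}
With $x_{k+1}=x_1$, consider
\begin{equation*}
  I_y(s_1,\ldots,s_k):=y^{1-d}\int_{(\partial\Omega)^k}\prod_{i=1}^k\gamma(x_i)\,y^{-1}p_{s_i/y^2}(x_i,x_{i+1})\,d\Haus^{d-1}(x_i)\,.
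\end{equation*}
We bound the factor with the largest $s_i$ pointwise and integrate the others one at a time. This gives
\begin{equation}\label{eq: domination}
  I_y\leq C_k\bigl(1+(\max_is_i)^{-(d-1)/2}\bigr)\prod_{i=1}^k\bigl(s_i^{-1/2}+s_i^{(d-1)/2}\bigr)\,.
\end{equation}
The right-hand side is integrable against $\prod_is_i^{j_i-1}e^{-s_i}ds_i$ as soon as $\sum_i(j_i-\frac12)>\frac{d-1}2$. This holds in case (i).

Restrict the integral in \eqref{eq: kernel} to $s\geq\varepsilon$ and let $\varepsilon\to0$. For $k=d$ and $j_i=1$, monotone convergence gives $\Tr B^d=\Tr T_1^d=O(y^{d-1})$. Hence $E\in\Sch_{2d}$, the products in (i) are of trace class, and the same approximation shows that
\begin{equation*}
  y^{1-d}\Tr(T_{j_1}\cdots T_{j_k})=\int_{(0,\infty)^k}I_y(s_1,\ldots,s_k)\prod_{i=1}^k\frac{s_i^{j_i-1}e^{-s_i}}{(j_i-1)!}\,ds_i\,.
\end{equation*}

Now fix $x_1\notin\Sigma$ and dilate by the factor $y$ around $x_1$. The dilated heat kernels satisfy uniform Gaussian bounds. By local parabolic regularity and uniqueness for the limiting problem, they converge locally uniformly to the Neumann heat kernel of a half-space. On the boundary of the half-space this kernel acts by convolution, with Fourier multiplier $\pi^{-1}\int_\R e^{-s(|\eta|^2+\sigma^2)}d\sigma$. By dominated convergence,
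\begin{equation*}
  \lim_{y\to\infty}I_y(s_1,\ldots,s_k)=\int\prod_{i=1}^k\Bigl(\frac{\gamma(x)}\pi\int_\R e^{-s_i(|\eta|^2+\sigma^2)}\,d\sigma\Bigr)\,d\varpi\,.
\end{equation*}
Integrating in the $s_i$, which is allowed by \eqref{eq: domination}, proves \eqref{eq: trace limit} in case (i).

By linearity, case (ii) holds for polynomials. It extends to continuous functions by uniform approximation and H\"older's inequality, because
\begin{equation*}
  \|T_\phi\|\leq C\|\phi\|_\infty\,,\qquad\|T_\phi\|_{\Sch_d}^d\leq C\|\phi\|_\infty^d\,y^{d-1}\,,\qquad|t_\phi|\leq\|\phi\|_\infty(1+|\eta|^2)^{-1/2}\,.\qedhere
\end{equation*}
\end{proof}

\section{Asymptotics for the mean decay rate}\label{sec: mean}

This section contains the proof of Theorem~\ref{thm: mean}. Throughout, $y\geq y_0$.

For $\eta\neq0$, let $D_\eta=\C\setminus\{k\in\R:|k|\geq|\eta|\}$, and define
\begin{equation*}
  t(\zeta)=t(\zeta;x,\eta):=\frac{i\zeta\gamma(x)}{\sqrt{|\eta|^2-\zeta^2}}\,,\qquad\zeta\in D_\eta\,,
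\end{equation*}
where the square root has positive real part. If $t(\zeta)=-1$, then $(1-\gamma^2)\zeta^2=|\eta|^2$, which is impossible in $D_\eta$. As $D_\eta$ is simply connected, there is a holomorphic function
\begin{equation*}
  \Lambda(\zeta):=\log(1+t(\zeta))\,,\qquad\zeta\in D_\eta\,,
\end{equation*}
with $\Lambda(0)=0$. On the imaginary axis $|t|<1$, so near $\pm i$ this is the principal branch. Evaluating the integral that defines $t_\phi$ gives
\begin{equation}\label{eq: symbol}
  t(\zeta)=t_\phi\quad\mbox{for }\phi(\lambda)=\frac{i\zeta}{1-w\lambda}\,,\ \zeta\notin\R\,,\qquad\mbox{and}\qquad t(\zeta)=i\zeta\sum_{j\geq1}w^{j-1}t_j\quad\mbox{for }|w|<1\,.
\end{equation}

\subsection{A trace formula}

For $\zeta\neq0$, eliminating the first component shows that $A_\gamma-y\zeta$ is holomorphically equivalent to the direct sum of $P(\zeta)$ and an identity operator. By \cite{GohbergSigal}, the non-zero zeros of the entire function
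\begin{equation*}
  \mathcal D_\gamma(\zeta):=\det\nolimits_dP(\zeta)
\end{equation*}
are therefore the numbers $z_j/y$, with the correct multiplicities. The origin is a zero whose order does not depend on $y$. The zeros of $\mathcal D_0$ are the numbers $\pm\sqrt{\mu_n}/y$.

Since $\log|\det_d(1+K)|\leq C\|K\|_{\Sch_d}^d$, both functions have order at most $2d$. In particular, $\sum_j|z_j|^{-2d-1}<\infty$.

\begin{lemma}\label{lem: trace formula}
Let $f$ be a rational function with poles only at $\pm i$ and $f(\zeta)=O(|\zeta|^{-2d-2})$ at infinity. Then
\begin{equation}\label{eq: trace formula}
  \lim_{y\to\infty}y^{1-d}\Bigl[\sum_jf\Bigl(\frac{z_j}y\Bigr)-\sum_{n,\pm}f\Bigl(\pm\frac{\sqrt{\mu_n}}y\Bigr)\Bigr]=\int\Res(f'\Lambda)\,d\varpi\,,
\end{equation}
where $\Res$ denotes the sum of the residues at $i$ and $-i$. If $f$ is odd, then the limit is equal to
\begin{equation}\label{eq: odd limit}
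  \frac{i\,|\Sph^{d-1}||\Omega|\,\bar a}{(2\pi)^d}\int_\R f'(k)|k|^{d-1}\,dk\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: coercive}, $\|P(\zeta)-1\|<1$ near $\pm i$. Hadamard's theorem writes $\mathcal D_\gamma'/\mathcal D_\gamma$ as the sum of a polynomial of degree less than $2d$, a multiple of $1/\zeta$, and the terms $(\zeta/\zeta_j)^{2d}/(\zeta-\zeta_j)$ with $\zeta_j=z_j/y$. We multiply each summand by $f$ and use that the residues of a rational function which is $O(|\zeta|^{-2})$ add up to zero. This gives
\begin{equation*}
  \sum_jf(z_j/y)=-\Res\bigl(f\mathcal D_\gamma'/\mathcal D_\gamma\bigr)+O(1)=\Res\bigl(f'\log\mathcal D_\gamma\bigr)+O(1)\,,
\end{equation*}
where $O(1)$ accounts for the zero at the origin. The same holds for $\gamma=0$.

Near $\pm i$ we have the convergent expansion
\begin{equation*}
  \log\mathcal D_\gamma(\zeta)=\sum_{n\geq d}\frac{(-1)^{n-1}}n\Tr(i\zeta B-wM)^n\,.
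\end{equation*}
Expand the powers into words in $B$ and $M$. The words without $B$ add up to $\log\mathcal D_0$. Consider the words of length $n$ with $k\geq1$ letters $B$. By cyclicity, the sum of their traces is $n/k$ times the sum over those that begin with $B$. Also,
\begin{equation*}
  \Tr(BM^{j_1-1}\cdots BM^{j_k-1})=\Tr(T_{j_1}\cdots T_{j_k})\,.
\end{equation*}
Hence the bracket in \eqref{eq: trace formula} equals, up to $O(1)$,
\begin{equation}\label{eq: series}
  \sum_{k\geq1}\frac{(-1)^{k-1}}k\sum_{n\geq\max\{k,d\}}\Res\bigl(f'(i\zeta)^kw^{n-k}\bigr)\sum_{j_1+\ldots+j_k=n}\Tr(T_{j_1}\cdots T_{j_k})\,.
\end{equation}

Let $m$ bound the order of the poles of $f$. Since $w$ vanishes at $\pm i$, only terms with $n-k\leq m$ contribute. For each $k$ there are $O(k^m)$ such traces, and their coefficients are $O(k^m)$. For $k\geq d$, H\"older's inequality and Lemmas~\ref{lem: coercive} and~\ref{lem: traces} bound each trace by
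\begin{equation*}
  \|B\|^{k-d}\Tr B^d\leq Cq^{k-d}y^{d-1}\,.
\end{equation*}
We may therefore pass to the limit term by term. By Lemma~\ref{lem: traces}(i), after division by $y^{d-1}$ each trace in \eqref{eq: series} converges to $\int t_{j_1}\cdots t_{j_k}\,d\varpi$.

Since $t_j\leq\|\gamma\|_\infty(1+|\eta|^2)^{1/2-j}$ and $\|\gamma\|_\infty<1$, the summation can be moved inside the integral. In the integrand we may add the terms with $n<d$. Indeed, for these $f'\zeta^kw^{n-k}=O(|\zeta|^{-2})$, so their residues add up to zero. By \eqref{eq: symbol}, the completed series is $\Res(f'\log(1+t))$. This proves \eqref{eq: trace formula}.

To evaluate the limit, we deform the contours around $\pm i$ onto the cuts. The function $\Lambda$ is bounded at infinity, and on the cuts it has only finitely many singularities, all logarithmic. Thus
\begin{equation*}
  \Res(f'\Lambda)=\frac1{2\pi i}\int_{|k|>|\eta|}f'(k)J(k)\,dk\,,\qquad J(k):=\Lambda(k+i0)-\Lambda(k-i0)\,.
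\end{equation*}
With $\mu=\sqrt{1-|\eta|^2/k^2}$ we have $t(k\pm i0)=\mp\gamma/\mu$, and so $\re J(k)=-\ell(x,\mu)$. The symmetry $\Lambda(-\bar\zeta)=\overline{\Lambda(\zeta)}$ shows that $\im J$ is odd. If $f$ is odd, then $f'$ is even, and hence
\begin{equation*}
  \Res(f'\Lambda)=\frac i{2\pi}\int_{|k|>|\eta|}f'(k)\,\ell\bigl(x,\sqrt{1-|\eta|^2/k^2}\bigr)\,dk\,.
\end{equation*}
We integrate against $\varpi$, substitute $\eta=|k|\eta'$ and use \eqref{eq: Eyring}. This gives \eqref{eq: odd limit}.
\end{proof}

\subsection{Eigenvalues away from the real axis}

Corners of $\Omega$ and jumps of $\gamma$ might produce eigenvalues at a fixed angle from the real axis. We now show that there are too few of them to affect the mean.

\begin{lemma}\label{lem: few}
For each $\varepsilon>0$,
\begin{equation*}
  \#\{j:|z_j|\leq r,\ \kappa_j\geq\varepsilon|z_j|\}=o(r^{d-1})\qquad\mbox{as }r\to\infty\,.
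\end{equation*}
\end{lemma}

\begin{proof}
By dyadic summation, it is enough to show that for a compact set $\mathcal K$ in the open upper half-plane $\C_+$, the set $y\mathcal K$ contains $o(y^{d-1})$ eigenvalues.

For $\zeta\in\C_+$ the operator $1-wM$ is invertible. Put
\begin{equation*}
  T(\zeta):=i\zeta E(1-wM)^{-1}E^*\,.
\end{equation*}
Since $P(\zeta)=(1+i\zeta E^*E(1-wM)^{-1})(1-wM)$, the zeros of $\det_d(1+T(\zeta))$ in $\C_+$ are the numbers $z_j/y$ that lie there, with multiplicities. Define the entire function
\begin{equation*}
  e(\tau):=(1+\tau)\exp\Bigl(\sum_{n=1}^{d-1}\frac{(-\tau)^n}n\Bigr)=1+O(\tau^d)\,,
\end{equation*}
so that $\det_d(1+T)=\det e(T)$, and set
\begin{equation*}
  v_y(\zeta):=y^{1-d}\log|\det e(T(\zeta))|\,,\qquad v(\zeta):=\int\log|e(t(\zeta))|\,d\varpi\,.
\end{equation*}
The function $v$ is harmonic in $\C_+$, since $1+t(\zeta)\neq0$ and $t(\zeta)=O(|\eta|^{-1})$. The functions $v_y$ are subharmonic. By Lemma~\ref{lem: traces} they are bounded from above on compact sets, uniformly in $y$. We claim that
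\begin{equation}\label{eq: two limits}
  \lim_{y\to\infty}v_y(i)=v(i)\qquad\mbox{and}\qquad\limsup_{y\to\infty}v_y(\zeta)\leq v(\zeta)\quad\mbox{for all }\zeta\in\C_+\,.
\end{equation}
The first statement follows by term-by-term convergence of the series for $\log\det_d$, because $T(i)=-T_1$ has norm at most $q$.

For the second, fix $\zeta$ and let $Y=e(T)^*e(T)-1$. The operator $Y$ is a norm-convergent series of words in $T$ and $T^*$, each of length at least $d$. Hence $\|Y\|\leq C$ and $\|Y\|_{\Sch_1}\leq Cy^{d-1}$. Lemma~\ref{lem: traces}(ii) and \eqref{eq: symbol} give
\begin{equation*}
  \lim_{y\to\infty}y^{1-d}\Tr\bigl(Y\psi(Y)\bigr)=\int\bigl(|e(t)|^2-1\bigr)\,\psi\bigl(|e(t)|^2-1\bigr)\,d\varpi
\end{equation*}
for polynomials $\psi$, and then, by uniform approximation, for continuous $\psi$. There is a $\delta\in(0,1)$ such that $|e(t(\zeta))|^2\geq\delta$ for all $\eta$ and almost all $x$. Choose $\psi$ so that $\tau\psi(\tau)=\log\max\{1+\tau,\delta\}$. Then $2v_y(\zeta)\leq y^{1-d}\Tr(Y\psi(Y))$, and the right-hand side tends to $2v(\zeta)$. This proves \eqref{eq: two limits}.

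Let $D$ be an open disc that contains $\mathcal K\cup\{i\}$ and has its closure in $\C_+$. Let $G_D$ be its Green function, and let $\omega$ be its harmonic measure seen from $i$. By the Poisson--Jensen formula,
\begin{equation*}
  y^{1-d}\sum_{z_j/y\in D}G_D(i,z_j/y)=\int_{\partial D}v_y\,d\omega-v_y(i)\,.
\end{equation*}
By \eqref{eq: two limits} and Fatou's lemma, the upper limit of the right-hand side is at most $\int_{\partial D}v\,d\omega-v(i)=0$. Since $G_D(i,\cdot)$ has a positive lower bound on $\mathcal K$, the lemma follows.
\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm: mean}]
Let $m=d+2$ and $c_m=\int_0^\infty k^{d-1}(1+k^2)^{-m}dk$. We use Karamata's Tauberian theorem \cite[Theorem 1.7.4]{BGT} in the following form. If $n$ is non-decreasing and
\begin{equation*}
  \int_0^\infty(1+r^2/y^2)^{-m}\,dn(r)\sim d\,c_mC_0\,y^d\qquad\mbox{as }y\to\infty\,,
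\end{equation*}
then $n(r)\sim C_0r^d$ as $r\to\infty$.

We discard the finitely many eigenvalues with $|z_j|<y_0$. By Lemma~\ref{lem: coercive}, the remaining ones lie in the double sector $S=\{0\leq\im\zeta\leq q|\zeta|\}$. We shall use the following consequence of Lemma~\ref{lem: few} and dyadic summation: if $|g(\zeta)|\leq C(1+|\zeta|)^{-d}$ on $S$, then
\begin{equation}\label{eq: negligible}
  \sum_{\kappa_j\geq\varepsilon|z_j|}|g(z_j/y)|=o(y^{d-1})\qquad\mbox{for each }\varepsilon>0\,.
\end{equation}

First take $f(\zeta)=(1+\zeta^2)^{-m}$ in Lemma~\ref{lem: trace formula}. Together with Weyl's law for $H$, this gives
\begin{equation*}
  \sum_jf(z_j/y)\sim\frac{2|\Sph^{d-1}||\Omega|}{(2\pi)^d}\,c_my^d\,.
\end{equation*}
For small $\varepsilon$ and $0\leq\im\zeta\leq\varepsilon|\zeta|$, we have uniformly
\begin{equation}\label{eq: small angle}
  (1+\zeta^2)^{-m}=(1+|\zeta|^2)^{-m}(1+O(\varepsilon))\,.
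\end{equation}
By \eqref{eq: negligible}, and since $\varepsilon$ is arbitrary, the sum $\sum_j(1+|z_j|^2/y^2)^{-m}$ has the same asymptotics. Karamata's theorem and $|\Sph^{d-1}|=d\omega_d$ give the formula for $N(r)$.

Next take $f(\zeta)=\zeta(1+\zeta^2)^{-m}$. The Neumann sum in \eqref{eq: trace formula} vanishes, and $\int_\R f'(k)|k|^{d-1}dk=-2(d-1)c_m$. Therefore
\begin{equation}\label{eq: odd sum}
  \sum_j\im f(z_j/y)\sim-(d-1)C_1y^{d-1}\,,\qquad C_1:=\frac{2|\Sph^{d-1}||\Omega|}{(2\pi)^d}\,c_m\bar a\,.
\end{equation}
The summands change sign, so we integrate once to obtain a positive kernel. On $S$ let
\begin{equation*}
  F(\zeta):=\int_0^\zeta(1+\tau^2)^{-m}\,d\tau\,.
\end{equation*}
This function is real on $\R$, so $|\im F(\zeta)|\leq C(1+|\zeta|)^{1-2m}$ on $S$. Moreover, $\partial_yF(z/y)=-y^{-1}f(z/y)$. Dividing \eqref{eq: odd sum} by $y$ and integrating, we find
\begin{equation*}
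  \sum_j\im F(z_j/y)\sim C_1y^{d-1}\,.
\end{equation*}
Integration along a vertical segment and \eqref{eq: small angle} show that
\begin{equation*}
  \im F(\zeta)=\im\zeta\,(1+|\zeta|^2)^{-m}(1+O(\varepsilon))\qquad\mbox{for }0\leq\im\zeta\leq\varepsilon|\zeta|\,.
\end{equation*}
We apply \eqref{eq: negligible} to $\im F(\zeta)$ and to $\im\zeta\,(1+|\zeta|^2)^{-m}$, and let $\varepsilon\to0$. This yields
\begin{equation*}
  \sum_j\kappa_j(1+|z_j|^2/y^2)^{-m}\sim C_1y^d\,.
\end{equation*}
Since $\kappa_j\geq0$, Karamata's theorem gives $\sum_{|z_j|\leq r}\kappa_j\sim2(2\pi)^{-d}\omega_d|\Omega|\,\bar a\,r^d$. This completes the proof.
\end{proof}

\section{Upper bound on the number of slowly decaying modes}\label{sec: slow}

We turn to Theorem~\ref{thm: convex order}, which will be deduced from Theorem~\ref{thm: mean} and the following estimate.

\begin{proposition}\label{prop: slow}
For all $c>0$ and $T>0$,
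\begin{equation*}
  \limsup_{r\to\infty}\frac1{N(r)}\sum_{|z_j|\leq r}(c-\kappa_j)_+\leq\langle(c-a_T)_+\rangle\,.
\end{equation*}
\end{proposition}

\subsection{Propagation of coherent states}

For $h>0$ and $(x,\xi)\in\R^{2d}$, let $\psi_{x,\xi}$ be the restriction to $\Omega$ of
\begin{equation*}
  x'\mapsto(\pi h)^{-d/4}\exp\bigl(i\xi\cdot(x'-x)/h-|x'-x|^2/(2h)\bigr)\,.
\end{equation*}
Let $\Pi$ be the orthogonal projection in $L^2(\Omega)$ onto the functions of mean zero. For $\rho=(x,\xi,\pm)$ we set
\begin{equation*}
  \Psi_\rho:=\tfrac1{\sqrt2}\bigl(H^{-1/2}\Pi\psi_{x,\xi},\ \pm i\,\Pi\psi_{x,\xi}\bigr)\in\En\,.
\end{equation*}
Let $d\rho$ be $(2\pi)^{-d}$ times Lebesgue measure on the two copies of $\R^{2d}$. The coherent states $\psi_{x,\xi}$ resolve the identity on $L^2(\Omega)$. Hence the vectors $\Psi_\rho$ resolve the projection onto the orthogonal complement of the one-dimensional space $\ker A_0$. In particular, for every operator $Q\geq0$ on $\En$,
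\begin{equation}\label{eq: frame}
  h^d\Tr Q=\int\langle\Psi_\rho,Q\Psi_\rho\rangle\,d\rho+O(h^d\|Q\|)\,.
\end{equation}

As $h\to0$, we have $\|\Psi_\rho\|\to0$ if $x\notin\overline\Omega$. Suppose instead that $x\in\Omega$ and $\xi\neq0$. Let $\tilde\psi$ be $\psi_{x,\xi}$ multiplied by a cut-off function in $C_c^\infty(\Omega)$ that equals one near $x$. Then $\|\tilde\psi-\Pi\psi_{x,\xi}\|_2\to0$, and
\begin{equation*}
  \|(h\sqrt H-|\xi|)\tilde\psi\|_2\leq|\xi|^{-1}\|(h^2H-|\xi|^2)\tilde\psi\|_2\to0\,.
\end{equation*}
It follows that $\|\Psi_\rho\|\to1$. It also follows that, for bounded and continuous $g$,
\begin{equation}\label{eq: localized}
  \Psi_\rho=\tfrac1{\sqrt2}\bigl(h\tilde\psi/|\xi|,\ \pm i\tilde\psi\bigr)+o(1)\,,\qquad g(hA_0)\Psi_\rho=g(\pm|\xi|)\Psi_\rho+o(1)\,.
\end{equation}
Here and below, $o(1)$ refers to the norm of $\En$. We write $R_T(\rho)$ for the value of $R_T$ at $(x,\mp\xi/|\xi|)$.

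\begin{lemma}\label{lem: beams}
Fix $T>0$. For almost every $\rho$ with $x\in\Omega$,
\begin{equation*}
  U_\gamma(T)\Psi_\rho=R_T(\rho)\,U_0(T)\Psi_\rho+o(1)\qquad\mbox{as }h\to0\,.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that the trajectory issued from $(x,\mp\xi/|\xi|)$ is regular and is not on the boundary at time $T$. We use Ralston's construction of Gaussian beams \cite[Section 2]{Ralston}. Along a straight ray it produces functions
\begin{equation*}
  h^{1-d/4}e^{i\phi/h}\sum_{n=0}^{n_0}h^nb_n\,,
\end{equation*}
supported near the ray, which solve the wave equation up to any prescribed power of $h$. The imaginary part of $\phi$ is comparable to the squared distance to the ray. The Taylor coefficients of $\phi$ and of the $b_n$ may be prescribed at one time, or on a smooth hypersurface transversal to the ray. They are then determined along the ray by the eikonal and transport equations.

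Along the first chord we take the beam whose Cauchy data agree with \eqref{eq: localized} up to $o(1)$. Suppose that a beam with phase $\phi$ and amplitudes $b_n$ reaches the boundary at a point $x_*$, and let $\mu$ be the cosine of the angle of incidence. By (A1), the boundary and $\gamma$ are smooth near $x_*$. We add a beam along the reflected ray whose phase $\phi'$ agrees with $\phi$ on $\R\times\partial\Omega$ to high order. At the reflection point,
\begin{equation*}
  \partial_t\phi'=\partial_t\phi=\pm|\xi|\,,\qquad\partial_\nu\phi'=-\partial_\nu\phi=\pm|\xi|\mu\,.
\end{equation*}
The boundary condition in \eqref{eq: wave} becomes a sequence of equations
\begin{equation*}
  (\partial_\nu\phi+\gamma\partial_t\phi)\,b_n+(\partial_\nu\phi'+\gamma\partial_t\phi')\,b_n'=r_n\,,
\end{equation*}
where $r_0=0$ and $r_n$ is determined by amplitudes of lower index. The coefficient of $b_n'$ equals $\pm|\xi|(\mu+\gamma)\neq0$ at the reflection point. So these equations can be solved to any order, and $b_0'=R(x_*,\mu)b_0$ at that point.

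After finitely many steps we obtain a function that satisfies \eqref{eq: wave} on $[0,T]$, up to errors that are $O(h)$ in $C^2$ on the boundary and $O(h)$ in $L^2$ in the interior. The boundary errors are supported in the smooth part of $\partial\Omega$ and can be removed by a correction of size $O(h)$ in $C^2$. Since $U_\gamma(t)$ is a contraction, Duhamel's formula shows that the Cauchy data of the last beam at time $T$ equal $U_\gamma(T)\Psi_\rho+o(1)$.

The same construction applies with $\gamma=0$. It has the same phases and the same transport equations, and all reflection coefficients are equal to one. On the last chord, the leading amplitudes of the two beams therefore differ on the ray by the factor $R_T(\rho)$. A beam whose leading amplitude vanishes on the ray has energy norm $O(h^{1/2})$. This proves the lemma.
\end{proof}

\subsection{Singular values of the propagator}

To localize in frequency we use a rational function whose poles lie in the lower half-plane, where the resolvent of $A_\gamma$ is under control. For an integer $L>d$, let $\zeta_1,\ldots,\zeta_L$ be the zeros of $1+\zeta^{2L}$ with negative imaginary part, and put
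\begin{equation*}
  g(\zeta):=\prod_{l=1}^L(\zeta-\zeta_l)^{-1}\,,\qquad\mbox{so that}\qquad|g(k)|^2=\frac1{1+k^{2L}}\quad\mbox{for }k\in\R\,.
\end{equation*}
Since $\|(hA_\gamma-\zeta_l)^{-1}\|\leq|\im\zeta_l|^{-1}$, the compact operators $g(hA_\gamma)$ are bounded uniformly in $h$. Define $b(\rho):=R_T(\rho)g(\pm|\xi|)$ if $x\in\Omega$, and $b(\rho):=0$ otherwise.

\begin{lemma}\label{lem: singular values}
For each $\sigma>0$,
\begin{equation*}
  \limsup_{h\to0}\ h^d\sum_n\log_+\frac{s_n\bigl(U_\gamma(T)g(hA_\gamma)\bigr)}\sigma\leq\int\log_+\frac{|b(\rho)|}\sigma\,d\rho\,.
\end{equation*}
\end{lemma}

\begin{proof}
We first treat the contraction $K:=U_0(-T)U_\gamma(T)g(hA_0)$. By \eqref{eq: localized} and Lemma~\ref{lem: beams},
\begin{equation}\label{eq: approximate eigenvector}
  \|K\Psi_\rho-b(\rho)\Psi_\rho\|\to0\qquad\mbox{for almost every }\rho\,.
\end{equation}
We have $\|K\Psi_\rho\|^2\leq G_h(\rho):=\|g(hA_0)\Psi_\rho\|^2$. The functions $G_h$ converge almost everywhere to $\mathbf 1_\Omega(x)|g(|\xi|)|^2$. Their integrals converge to the integral of this limit, by \eqref{eq: frame} and Weyl's law for $H$. By Scheff\'e's lemma, $G_h$ converges in $L^1(d\rho)$, and so it can be used as a dominating function. In particular,
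\begin{equation*}
  \int\|K\Psi_\rho\|^2\,d\rho\to\int|b|^2\,d\rho\,,\qquad\int\overline{b}\,\langle\Psi_\rho,K\Psi_\rho\rangle\,d\rho\to\int|b|^2\,d\rho\,.
\end{equation*}
Since $\Tr KK^*=\Tr K^*K$, formula \eqref{eq: frame} shows that $\int\|K^*\Psi_\rho\|^2d\rho$ has the same limit. Expanding the square gives
\begin{equation*}
  \int\|K^*\Psi_\rho-\overline{b(\rho)}\Psi_\rho\|^2\,d\rho\to0\,.
\end{equation*}
Together with \eqref{eq: approximate eigenvector}, this shows that $\|(K^*K-|b|^2)\Psi_\rho\|\to0$ locally in measure.

Let $\chi\geq0$ be continuous on $[0,1]$ and zero near the origin. By polynomial approximation,
\begin{equation*}
  \langle\Psi_\rho,\chi(K^*K)\Psi_\rho\rangle\to\chi(|b(\rho)|^2)\qquad\mbox{locally in measure,}
\end{equation*}
and the left-hand side is at most $C_\chi G_h(\rho)$. By \eqref{eq: frame}, $h^d\Tr\chi(K^*K)\to\int\chi(|b|^2)\,d\rho$. Thus
\begin{equation}\label{eq: Szego}
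  \lim_{h\to0}h^d\sum_n\log_+\frac{s_n(K)}\sigma=\int\log_+\frac{|b|}\sigma\,d\rho\qquad\mbox{for each }\sigma>0\,.
\end{equation}

It remains to replace $g(hA_0)$ by $g(hA_\gamma)$. Fix $\zeta$ with $\im\zeta<0$, and put $z=\zeta/h$ and $y=1/h$. For $W\in\En$ let
\begin{equation*}
  (u_0,v_0)=(A_0-z)^{-1}W\,,\qquad(u_1,v_1)=(A_\gamma-z)^{-1}W-(u_0,v_0)\,.
\end{equation*}
Then $\|v_0\|_y\leq C\|W\|$. The pair $(u_1,v_1)$ satisfies $(v_1,\Delta u_1)=iz(u_1,v_1)$ and $\partial_\nu u_1=-\gamma(v_1+v_0)$. Green's formula gives
\begin{equation*}
  |\im z|\,\|(u_1,v_1)\|^2=-\int_{\partial\Omega}\gamma|v_1|^2-\re\int_{\partial\Omega}\gamma v_0\overline{v_1}\leq\frac14\int_{\partial\Omega}\gamma|v_0|^2=\frac h4\|Ev_0\|^2\,.
\end{equation*}
Consequently, the singular values of $(hA_\gamma-\zeta)^{-1}-(hA_0-\zeta)^{-1}$ are at most $Cs_n(E)$. By telescoping and Lemma~\ref{lem: traces},
\begin{equation*}
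  \|g(hA_\gamma)-g(hA_0)\|_{\Sch_{2d}}^{2d}\leq C\Tr B^d=O(h^{1-d})\,.
\end{equation*}

Let $K':=U_0(-T)U_\gamma(T)g(hA_\gamma)$, and let $n(s,\cdot)$ count the singular values that exceed $s$. For $s>\varepsilon>0$, the last bound and Ky Fan's inequality give
\begin{equation*}
  n(s,K')\leq n(s-\varepsilon,K)+O_\varepsilon(h^{1-d})\,.
\end{equation*}
We integrate against $ds/s$ over $\sigma<s<\|K'\|$. For $\varepsilon<\sigma$ this gives
\begin{equation*}
  \sum_n\log_+\frac{s_n(K')}\sigma\leq\sum_n\log_+\frac{s_n(K)}{\sigma-\varepsilon}+O_\varepsilon(h^{1-d})\,.
\end{equation*}
As $U_0(-T)$ is unitary, the lemma follows from \eqref{eq: Szego} on letting $\varepsilon\to0$.
\end{proof}

We now pass from singular values to eigenvalues.

\begin{proof}[Proof of Proposition~\ref{prop: slow}]
Fix $\theta\in(0,1)$ and $\delta\in(0,c)$, and let $h=\theta/r$. If $|z_j|\leq r$ and $\kappa_j\leq c$, then $|hz_j|\leq\theta$ and $0\leq\im(hz_j)\leq ch$. So if $L$ is large enough, then for all large $r$ these eigenvalues satisfy $|g(hz_j)|\geq e^{-\delta T}$. Therefore
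\begin{equation*}
  (c-\delta-\kappa_j)_+\leq\frac1T\log_+\bigl(e^{cT}|e^{iTz_j}g(hz_j)|\bigr)\qquad\mbox{whenever }|z_j|\leq r\,.
\end{equation*}

The root spaces of $A_\gamma$ are invariant under the compact operator $U_\gamma(T)g(hA_\gamma)$. Hence the numbers $e^{iTz_j}g(hz_j)$ are among its eigenvalues, with multiplicities. Weyl's inequality \cite[Chapter II, Theorem 3.1]{GohbergKrein} states that $\sum_n\log_+(|\lambda_n|/\sigma)\leq\sum_n\log_+(s_n/\sigma)$ for the eigenvalues and singular values of any compact operator. We combine it with Lemma~\ref{lem: singular values} for $\sigma=e^{-cT}$, and obtain
\begin{equation*}
  \limsup_{r\to\infty}h^d\sum_{|z_j|\leq r}(c-\delta-\kappa_j)_+\leq\frac2{(2\pi)^d}\int_{\Omega\times\R^d}\Bigl(c-a_T\Bigl(x,\frac\xi{|\xi|}\Bigr)+\frac{\log|g(|\xi|)|}T\Bigr)_+dx\,d\xi\,.
\end{equation*}
As $L\to\infty$, the right-hand side converges to $2(2\pi)^{-d}\omega_d|\Omega|\langle(c-a_T)_+\rangle$, by dominated convergence. By Theorem~\ref{thm: mean}, $h^dN(r)\to2(2\pi)^{-d}\omega_d|\Omega|\theta^d$. Thus
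\begin{equation*}
  \limsup_{r\to\infty}\frac1{N(r)}\sum_{|z_j|\leq r}(c-\delta-\kappa_j)_+\leq\theta^{-d}\langle(c-a_T)_+\rangle\,.
\end{equation*}
Letting $\theta\to1$ and $\delta\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: convex order}]
Since $a_T\to a_\infty$ in measure and $0\leq(c-a_T)_+\leq c$, Proposition~\ref{prop: slow} remains true with $a_\infty$ in place of $a_T$. We use the identity
\begin{equation*}
  (\kappa-c)_+=\kappa-c+(c-\kappa)_+\,.
\end{equation*}
By Theorem~\ref{thm: mean}, the mean of the $\kappa_j$ converges to $\bar a=\langle a_\infty\rangle$. Hence
\begin{equation}\label{eq: fast}
  \limsup_{r\to\infty}\frac1{N(r)}\sum_{|z_j|\leq r}(\kappa_j-c)_+\leq\langle(a_\infty-c)_+\rangle\qquad\mbox{for each }c>0\,.
\end{equation}

A convex Lipschitz function on $[0,\infty)$ can be written as
\begin{equation*}
  \varphi(\kappa)=\varphi(0)+\varphi'(0+)\kappa+\int_{(0,\infty)}(\kappa-c)_+\,d\varphi'(c)\,,
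\end{equation*}
where $d\varphi'$ is a finite positive measure. For the affine part, Theorem~\ref{thm: mean} gives equality in the limit. The averages in \eqref{eq: fast} are at most the mean of the $\kappa_j$, so they are bounded uniformly in $c$ and $r$. Fatou's lemma therefore allows us to integrate \eqref{eq: fast} against $d\varphi'(c)$, and the theorem follows.
\end{proof}

\end{document}
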